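\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\title[Reflexive $P$-groups via nested cosets]{Reflexive $P$-groups via nested cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of the theorem of Galindo, Recoder-N\'u\~nez and
Tkachenko that a product of feathered, or merely pseudo-feathered, Abelian
groups becomes reflexive when its $G_\delta$-sets are declared open. One
argument with nested cosets treats all these products at once. It needs no
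reduction to discrete factors, no structure theory of compact groups, no
permanence properties of reflexivity and no nuclear groups. The same argument
shows that all subgroups of countable index are reflexive as well, which
answers a question of those authors.
\end{abstract}

\maketitle

\textit{AMS Subj. Class. (2020):} {\small 54H11; 22D35; 54G10; 54B10}

\section{Introduction}

Outside the locally compact case, Pontryagin duality may fail even for
projective limits of discrete groups. The classical counterexample, due to
Leptin \cite{Lep}, is a \emph{$P$-group}, that is, a topological group whose
$G_\delta$-sets are open. A recent account of it is given in \cite{HK}, and
\cite{CDM} surveys the general theory.

Galindo, Recoder-N\'u\~nez and Tkachenko \cite{GRT} discovered that nondiscrete
$P$-groups can nevertheless be reflexive, and so settled problems of
Hern\'andez and Nickolas and of the authors of \cite{ACDT}. Their main theorem
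says that the $P$-modification of any product of pseudo-feathered Abelian
groups is reflexive. The case of discrete factors was published in \cite{GRT1}
and the case of feathered factors in \cite{GRT2}. Some restriction on the
factors is needed, since the $P$-modification of a reflexive $\sigma$-compact
group need not be reflexive \cite{BGHT}. Our statement numbers and comparisons
refer to the preprint \cite{GRT}; we have not consulted the full text of the two
journal articles.

The proof in \cite{GRT} climbs through several classes of groups. A transfinite
construction with supports shows that compact sets of characters depend on
countably many coordinates. A study of dual homomorphisms then reduces the
problem to countable products, which settles the case of discrete factors.
Compact groups come next: they are represented as quotients of products of
compact metrizable groups, the quotient map is shown to remain open after
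$P$-modification, and reflexivity of $P$-groups is shown to pass to quotients.
The open subgroup theorem of \cite{BCM} extends the result to a single
pseudo-feathered group, and a second use of the reduction to countable products
finishes the proof. The underlying criterion for reflexivity is derived from the
theory of nuclear groups \cite{Ban}. We know of no other proof, and this one
suggests the following question.

\begin{question}\label{Q1}
Can the general theorem be proved in one step, without passing from one class of
groups to another?
\end{question}

A separate and longer argument in \cite{GRT} proves the reflexivity of certain
subgroups of index two defined by ultrafilters. Problem~4 of that paper asks
whether the ultrafilters matter.

\begin{question}\label{Q2}
For an uncountable cardinal $\tau$, are all subgroups of finite or countable
index in the $P$-modification of $\Z_2^\tau$ reflexive?
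\end{question}

We answer both questions affirmatively. The idea of choosing $\omega_1$
characters, each of which detects something missed by its predecessors, and then
an element that all but countably many of them send far from $1$, comes from
\cite[Lemma~6.4 and Proposition~6.2]{GRT}. There the element is an infinite sum
of elements with disjoint supports, and the construction gives no information
inside a single factor. This is why the later stages are needed. We obtain the
element as a common point of nested cosets, as one does in spherically complete
ultrametric spaces, and we replace disjointness of supports by the fact that a
decreasing $\omega_1$-sequence of closed sets in a compact metrizable space is
eventually constant. The construction then works in the given group, and all the
reductions listed above disappear.

\section{Notation}\label{S:not}

All groups are Abelian and Hausdorff. The circle group is $\T$, and
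$\T_+=\{z\in\T:\operatorname{Re}z>0\}$. We shall often use the following fact:
\begin{equation}\tag{$*$}\label{star}
\text{no coset of a nontrivial subgroup of $\T$ is contained in $\T_+$.}
\end{equation}
Indeed, such a subgroup contains some $e^{i\theta}$ with $0<\theta\le\pi$, and
steps of length $\theta$ cannot jump over the closed half-circle
$\T\setminus\T_+$.

By $G^\wedge$ we denote the group of continuous characters $G\to\T$ with the
compact-open topology. The open sets
$C^\vartriangleright=\{\chi\in G^\wedge:\chi(C)\subset\T_+\}$, for compact
$C\subset G$, form a base at its identity. The group $G$ is \emph{reflexive} if
the map $\alpha_G\colon G\to G^{\wedge\wedge}$, $\alpha_G(x)(\chi)=\chi(x)$, is a
topological isomorphism. For a subgroup $V$ of $G$ we put
$V^\perp=\{\chi\in G^\wedge:\chi(V)=\{1\}\}$, and we say that a character, or a
set of characters, \emph{annihilates} $V$ if it lies in $V^\perp$. By
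\eqref{star}, a continuous character annihilates every subgroup contained in a
sufficiently small neighbourhood of $0$.

The \emph{$P$-modification} $PH$ of a topological group $H$ is the same group
with the topology generated by the $G_\delta$-sets of $H$; it is a $P$-group. As
in \cite{GRT}, $H$ is \emph{pseudo-feathered} if it contains a nonempty compact
$G_\delta$-set. This class contains the \emph{feathered} groups, in which some
nonempty compact set has a countable neighbourhood base, and hence all metrizable
and all locally compact groups.

From now on $H=\prod_{i\in I}H_i$ is a product of pseudo-feathered groups, with
$I$ arbitrary. A \emph{box} is a subgroup $N=\prod_{i\in I}N(i)$ of $H$ such that
$N(i)=H_i$ for all but countably many $i$, and each of the remaining $N(i)$ is a
compact $G_\delta$-subgroup of $H_i$. The subgroup of elements of $H$ having at
most $\aleph_1$ nonzero coordinates is denoted by $\Sigma_{\aleph_1}H$.
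\emph{Almost all} means all but countably many.

Besides general topology and the divisibility of $\T$, we use two classical
results. The Birkhoff--Kakutani theorem says that a first countable group is
metrizable. The Comfort--Ross theorem \cite[Theorem~1.3]{CR} says that if $B$ is a
point-separating group of homomorphisms from a group $A$ to $\T$, and $A$ carries
the weakest topology making them continuous, then every continuous character of
$A$ belongs to $B$.

\section{The results}\label{S:res}

Our main aim is a new proof of the following statement, which is
\cite[Theorem~6.13]{GRT} in full generality (see Theorem~\ref{T:main}).

\begin{theoremm}\label{A}
If $H$ is a product of pseudo-feathered Abelian groups, then $PH$ is reflexive.
\end{theoremm}

The proof consists of Lemmas~\ref{L:base}, \ref{L:chain} and~\ref{L:crit},
Proposition~\ref{P:key}, and a short covering argument. It shows in passing that
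every Lindel\"of subset of $(PH)^\wedge$ annihilates a box. The existence of
nondiscrete reflexive $P$-groups and of noncompact reflexive $\omega$-bounded
groups follows at once (Corollary~\ref{C:ex}).

The next result, which is not needed for Theorem~\ref{A}, comes from the same
construction (see Theorem~\ref{T:index}).

\begin{theoremm}\label{B}
Let $H$ be a product of pseudo-feathered Abelian groups and $G$ a subgroup of
$PH$. If $G\cap\Sigma_{\aleph_1}H$ has at most countable index in
$\Sigma_{\aleph_1}H$, then $G$ is reflexive. In particular, every subgroup of at
most countable index in $PH$ is reflexive.
\end{theoremm}

This answers Question~\ref{Q2}. It also contains the two families of reflexive
dense subgroups found in \cite{GRT}: those containing $\Sigma_{\aleph_1}H$
\cite[Corollary~6.15]{GRT} and those defined by ultrafilters
\cite[Theorem~6.17]{GRT}.

\section{Chains of boxes in a product group}\label{S:box}

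The two lemmas of this section contain all that the proof of Theorem~\ref{A} uses
about $H$.

\begin{lemma}\label{L:base}
Countable intersections of boxes are boxes, and the boxes form a base at $0$ in
$PH$.
\end{lemma}

\begin{proof}
The first assertion is clear coordinatewise, and every box is a $G_\delta$-set in
$H$. Any $G_\delta$-set containing $0$ contains a product $\prod_iW_i$ of
$G_\delta$-sets with $0\in W_i$ for all $i$ and $W_i=H_i$ for almost all $i$. So
it is enough to find a compact $G_\delta$-subgroup inside $W_i$. By translation,
$H_i$ has a compact $G_\delta$-set $C$ containing $0$. Write
$C\cap W_i=\bigcap_nO_n$ with $O_n$ open, and choose symmetric open neighbourhoods
$U_n\subset O_n$ of $0$ with $U_{n+1}+U_{n+1}\subset U_n$. Then $\bigcap_nU_n$ is
a closed $G_\delta$-subgroup contained in $C\cap W_i$, and so it is compact.
\end{proof}

\begin{lemma}\label{L:chain}
\leavevmode
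\begin{enumerate}
\item[\rm(a)] Every chain of cosets of boxes has nonempty intersection.
\item[\rm(b)] If $(N_\eta)_{\eta<\omega_1}$ is a decreasing sequence of boxes and
$N$ is a box, then the sequence $(N+N_\eta)_{\eta<\omega_1}$ is eventually
constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A coset of a box is the product of its projections. In each coordinate $i$
these projections form a chain whose members are nonempty compact sets or $H_i$
itself, so they have a common point.

(b) It suffices to show that $N(i)+N_\eta(i)$ is eventually constant for each of
the countably many $i$ with $N(i)\ne H_i$. This is clear if $N_\eta(i)=H_i$ for
all $\eta$. Otherwise there is $\beta$ such that $N_\eta(i)$ is compact for all
$\eta\ge\beta$. The complement of the $G_\delta$-set $N(i)$ in the compact group
$N(i)+N_\beta(i)$ is $\sigma$-compact. Hence the identity is a $G_\delta$-point of
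the compact group $Q=(N(i)+N_\beta(i))/N(i)$, so $Q$ is first countable and
therefore metrizable. The images in $Q$ of the groups $N_\eta(i)$, $\eta\ge\beta$,
form a decreasing $\omega_1$-sequence of closed sets in a second countable space,
and such a sequence is eventually constant.
\end{proof}

\section{Compact sets of characters and reflexivity}\label{S:crit}

The following criterion is one implication of \cite[Theorem~5.4]{GRT}, stated for
the groups we need. The argument is standard; compare the proof of
\cite[Corollary~3.3]{BGHT}.

\begin{lemma}\label{L:crit}
Let $G$ be a subgroup of $PH$. If every compact set $K\subset G^\wedge$
annihilates $G\cap N$ for some box $N$, then $G$ is reflexive.
\end{lemma}

\begin{proof}
Countable subsets of a $P$-group are closed and discrete, so compact subsets of
$G$ are finite. Thus $G^\wedge$ is a topological subgroup of $\T^G$, and
$\alpha_G$ is onto by the Comfort--Ross theorem, applied to $A=G^\wedge$ and
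$B=\alpha_G(G)$.

Let $V=G\cap N$ for a box $N$. Since $V$ is open in $G$, the group $V^\perp$
consists of all homomorphisms $G\to\T$ that are trivial on $V$. It is therefore
closed in $\T^G$, hence compact. By \eqref{star}, the subgroup
$\{\chi(x):\chi\in V^\perp\}$ lies in $\T_+$ only if it is trivial. This happens
exactly when $x\in V$, because characters separate the points of the discrete
group $G/V$. Hence
\[
\alpha_G^{-1}\bigl((V^\perp)^\vartriangleright\bigr)=V .
\]
As the subgroups $V$ form a base at $0$, the surjection $\alpha_G$ is injective
and open. Finally, every compact $K\subset G^\wedge$ lies in some $V^\perp$, and
then $\alpha_G(V)\subset K^\vartriangleright$. So $\alpha_G$ is continuous.
\end{proof}

\section{Reflexivity of $P$-modified products}\label{S:main}

We come to the central construction.

\begin{proposition}\label{P:key}
Suppose that a set $K\subset(PH)^\wedge$ annihilates no box. Then there are
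$\chi_\eta\in K$, $\eta<\omega_1$, with the following property: every box $N$
contains a point $x$ such that $\chi_\eta(x)\notin\T_+$ for almost all $\eta$.
\end{proposition}

\begin{proof}
Put $N_0=H$. Given a box $N_\eta$, choose $\chi_\eta\in K$ that does not
annihilate it, and then a box $N_{\eta+1}\subset N_\eta$ that $\chi_\eta$
annihilates. At limit ordinals take intersections. By Lemma~\ref{L:base}, this
defines $N_\eta$ and $\chi_\eta$ for all $\eta<\omega_1$.

Let $N$ be a box and put $M_\eta=N\cap N_\eta$. By Lemma~\ref{L:chain}(b) there is
$\gamma<\omega_1$ such that $N_\eta\subset N+N_{\eta+1}$ for all $\eta\ge\gamma$.
For these $\eta$ we have $N_\eta=M_\eta+N_{\eta+1}$, so $\chi_\eta$ annihilates
$M_{\eta+1}$ but not $M_\eta$.

We now choose decreasing cosets $C_\eta$ of $M_\eta$, for
$\gamma\le\eta<\omega_1$, starting with $C_\gamma=M_\gamma$. Given $C_\eta$, the
set $\chi_\eta(C_\eta)$ is a coset of a nontrivial subgroup of $\T$, so
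\eqref{star} gives $y\in C_\eta$ with $\chi_\eta(y)\notin\T_+$. Put
$C_{\eta+1}=y+M_{\eta+1}$; then $\chi_\eta$ has the constant value $\chi_\eta(y)$
on $C_{\eta+1}$. At a limit ordinal $\eta$, let $C_\eta$ be the intersection of
the earlier cosets. It is nonempty by Lemma~\ref{L:chain}(a), and so it is a coset
of $M_\eta$. By Lemma~\ref{L:chain}(a) again, all the $C_\eta$ have a common point
$x$. Then $x\in N$ and $\chi_\eta(x)\notin\T_+$ for every $\eta\ge\gamma$.
\end{proof}

\begin{theorem}\label{T:main}
Every Lindel\"of subset of $(PH)^\wedge$, and in particular every compact subset,
annihilates a box. Consequently $PH$ is reflexive.
\end{theorem}

\begin{proof}
Suppose that a Lindel\"of set $K$ annihilates no box, and take the characters
$\chi_\eta\in K$ of Proposition~\ref{P:key}. Each $\rho\in K$ annihilates some box
$N$. If $x\in N$ is the point given by the proposition, then
$\{\chi:\chi(x)\in\T_+\}$ is an open neighbourhood of $\rho$ that contains
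$\chi_\eta$ for only countably many $\eta$. Countably many such neighbourhoods
cover $K$, which is impossible because $\omega_1$ is uncountable. Reflexivity now
follows from Lemma~\ref{L:crit}.
\end{proof}

Theorem~\ref{A} is proved. We record its best known consequence
\cite[Corollary~6.9]{GRT}. Recall that a space is \emph{$\omega$-bounded} if its
countable subsets have compact closures.

\begin{corollary}\label{C:ex}
If uncountably many factors $H_i$ are nontrivial, then $G=PH$ is a nondiscrete
reflexive $P$-group and $G^\wedge$ is a noncompact $\omega$-bounded reflexive
group.
\end{corollary}

\begin{proof}
No box equals $\{0\}$, so $G$ is not discrete. Since $G^{\wedge\wedge}\cong G$,
the group $G^\wedge$ is not compact. It is reflexive because $\alpha_{G^\wedge}$
is inverse to the topological isomorphism dual to $\alpha_G$. A countable subset
of $G^\wedge$ annihilates a box $N$ by Lemma~\ref{L:base}, and so lies in the
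compact group $N^\perp$.
\end{proof}

\section{Subgroups of countable index}\label{S:index}

The proof of Proposition~\ref{P:key} leaves some freedom in the choice of $x$.

\begin{lemma}\label{L:twist}
Let $\chi_\eta$ be the characters constructed in Proposition~\ref{P:key}. For
every box $N$ and every family $(t_\eta)_{\eta<\omega_1}$ in $\T$, there is
$x\in N\cap\Sigma_{\aleph_1}H$ such that $t_\eta\chi_\eta(x)\notin\T_+$ for almost
all $\eta$.
\end{lemma}

\begin{proof}
In the construction of $C_{\eta+1}$, apply \eqref{star} to the coset
$t_\eta\chi_\eta(C_\eta)$ instead of $\chi_\eta(C_\eta)$. This gives $x\in N$ with
$t_\eta\chi_\eta(x)\notin\T_+$ for almost all $\eta$. The set $J$ of indices $i$
such that $N_\eta(i)\ne H_i$ for some $\eta$ has size at most $\aleph_1$. Replace
the coordinates of $x$ outside $J$ by $0$. The new point lies in
$N\cap\Sigma_{\aleph_1}H$ and differs from $x$ by an element of
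$\bigcap_\eta N_\eta$, so no value $\chi_\eta(x)$ changes.
\end{proof}

\begin{theorem}\label{T:index}
A subgroup $G$ of $PH$ is reflexive whenever $G\cap\Sigma_{\aleph_1}H$ has at most
countable index in $\Sigma_{\aleph_1}H$.
\end{theorem}

\begin{proof}
Otherwise, by Lemma~\ref{L:crit}, some compact set $K\subset G^\wedge$ annihilates
$G\cap N$ for no box $N$. A single character $\chi\in K$ does annihilate some
$G\cap N$. It therefore extends to a character of $G+N$ that is trivial on $N$,
and then, since $\T$ is divisible, to a character of $H$, which is continuous on
$PH$. Fix such an extension for each member of $K$. The set of these extensions
annihilates no box, so it contains characters $\chi_\eta$ as in
Lemma~\ref{L:twist}.

Split $\omega_1$ into disjoint uncountable sets $A_\xi$, $\xi<\omega_1$. By
compactness there is $\rho_\xi\in K$ each of whose neighbourhoods in $G^\wedge$
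contains $\chi_\eta|_G$ for uncountably many $\eta\in A_\xi$. Choose a decreasing
sequence of boxes $B_\xi$ such that $\rho_\xi$ annihilates $G\cap B_\xi$. We define
points $x_\xi\in B_\xi\cap\Sigma_{\aleph_1}H$ recursively, applying
Lemma~\ref{L:twist} with $t_\eta=\chi_\eta(x_\zeta)^{-1}$ when $\eta\in A_\zeta$
and $\zeta<\xi$, and with $t_\eta=1$ otherwise. Thus, whenever $\zeta<\xi$,
\[
\chi_\eta(x_\xi-x_\zeta)\notin\T_+\quad\text{for almost all }\eta\in A_\zeta .
\]
As the index is at most countable, there are $\zeta<\xi$ such that
$y=x_\xi-x_\zeta$ belongs to $G$. Since $y\in B_\zeta$, we have
$\rho_\zeta(y)=1$. So $\{\chi\in G^\wedge:\chi(y)\in\T_+\}$ is a neighbourhood of
$\rho_\zeta$ that contains $\chi_\eta|_G$ for only countably many
$\eta\in A_\zeta$, contrary to the choice of $\rho_\zeta$.
\end{proof}

\section{Problem section}

Theorems~\ref{T:main} and~\ref{T:index} rely on the properties of boxes. We do not
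know whether their conclusions follow from reflexivity alone.

\begin{problem}
If $G$ is a reflexive $P$-group, must every Lindel\"of subset of $G^\wedge$
annihilate an open subgroup of $G$?
\end{problem}

\begin{problem}
Does reflexivity pass from a $P$-group to its subgroups of finite or countable
index?
\end{problem}

\end{document}
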